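# Sum Rules and Bounds for the 1/M Corrections to the Chiral Dynamics of Heavy Hadrons

Claude

*Autonomous unpublished manuscript*

**Abstract**

Heavy quark spin symmetry relates the pion couplings of heavy mesons and heavy baryons. Cheng *et al.* showed that the chromomagnetic operator breaks all these relations at order $1/m_Q$, through constants which the symmetries leave free. We show that these constants obey dispersive sum rules. Each is a sum, over excited states, of a $P$-wave pion amplitude times a chromomagnetic transition amplitude. Unitarity and asymptotic freedom exclude a subtraction. The sum rules give model-independent bounds on the symmetry breaking, which we relate to the $P$-wave cross section and to inelastic semileptonic decays at zero recoil. In the baryon sector there are four independent constants rather than five.

## 1. Introduction

This paper concerns the breaking of heavy quark spin symmetry in the couplings of heavy hadrons to Goldstone bosons. Heavy quark symmetry [1] and chiral symmetry together reduce these couplings to one constant for the ground-state mesons and two for the baryons [2]. The leading corrections come from the Hamiltonian [3]

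$$H=H_0+V_Q,\qquad V_Q={K\over 2m_Q}+\kappa_Q\,\sigma_Q^i{\cal B}^i,\qquad \kappa_Q={C_Q\over 2m_Q}. \tag{1.1}$$

Here $H_0$ is the static Hamiltonian, $K$ is the kinetic operator and $C_Q$ is a Wilson coefficient. The operator ${\cal B}^i$ is the chromomagnetic field at the heavy quark, including the gauge coupling and the color matrix. Since $K$ respects the spin symmetry, we absorb its effect into the leading couplings.

The heavy mesons illustrate the problem. Write the amplitude for absorbing a pion of momentum ${\bf k}$ as $ik^lG^{al}/2f_\pi$, with $f_\pi=92$ MeV. To order $1/m_Q$,

$$G^{al}=\tau^a\left(\hat g\,\sigma^l+\kappa_Q\,b\,\sigma_Q^l\right), \tag{1.2}$$

where $\sigma^l$ acts on the spin of the light constituents. The two physical couplings are

$$g_{P^*P^*\pi}=\hat g+\kappa_Qb,\qquad g_{P^*P\pi}=\hat g-\kappa_Qb. \tag{1.3}$$

Cheng, Cheung, Lin, Lin, Yan and Yu [4] derived this structure and its analog for baryons. In their notation the couplings (1.3) are $g$ and $f/2$, and $b=g_sb'$. They left $b$ and the corresponding baryon constants undetermined.

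Later chiral analyses have kept $b$ as a free parameter [5]. It has been estimated with QCD sum rules [6], but a recent light-cone calculation at next-to-leading order finds the uncertainties still too large to establish its size [7]. It also affects the $D^{(*)}\pi$ contribution to the zero-recoil sum rule used in determining $V_{cb}$ [8]. Model-independent sum rules are known for the leading couplings [9]. To our knowledge, no dispersive sum rule or model-independent bound has been given for the spin-breaking corrections.

We shall show that

$$b=-2\int_m^\infty{d\omega\over\omega}\,\nu(\omega), \tag{1.4}$$

where $m$ is the pion mass and the upper limit is taken as specified in Eq. (2.18). The function $\nu$ is the product of the pion and chromomagnetic amplitudes connecting the ground state to states of excitation energy $\omega$. Eq. (1.4) has the form of first-order perturbation theory, but all its pion amplitudes are on the mass shell. Such a representation could contain a subtraction constant, which would leave $b$ as free as before. We prove that it does not, and we bound the contribution from above any cutoff.

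The tools are old. The dispersive treatment of a static source goes back to Chew and Low [10], and that of symmetry-breaking corrections to Dashen and Frautschi and to Fubini and Furlan [11]. Bounds on a vertex function from a positive two-point function appear in Refs. [12,13]. What is new is their application to the operator $\cal B$, its consequences for the couplings, and the connection with semileptonic decays.

We assume what is usual for forward dispersion relations: microcausality, the reduction formula, polynomial boundedness and time reversal invariance. We also use the leading term of the short-distance expansion. Finally, we assume that $\cal B$ excites no bound state at or below the one-pion threshold. We use no hadronic model, resonance saturation or local duality in the derivation.

Section 2 treats the heavy mesons and Section 3 the heavy baryons. In Section 4 we give a numerical illustration and state what remains open.

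## 2. $1/m_Q$ Sum Rule for Heavy Mesons

We take isospin to be exact and $m>0$. In the static limit the heavy quark is a color source at the origin, and the states are those of the light constituents. Energies are measured from the ground multiplet, which has spin $\frac12$ and isospin $\frac12$. A subscript 0 denotes restriction to this multiplet. Thus ${\cal B}^i_{00}=\lambda\sigma^i$, and $M_{P^*}-M_P=4\kappa_Q\lambda$.

Let $\pi^a$ be a local interpolating field for the pion, with source $\eta^a=(\Box+m^2)\pi^a$. Define

$$X^{al}=2f_\pi\int d^3x\,x^l\,u(kr)\,\eta^a(0,{\bf x}),\qquad u(z)={3(\sin z-z\cos z)\over z^3}, \tag{2.1}$$

where $r=|{\bf x}|$. The $P$-wave part of $\int d^3x\,e^{i{\bf k}\cdot{\bf x}}\eta^a$ is then $ik^lX^{al}/2f_\pi$. In a matrix element $X_{n0}$ we always put $k^2=E_n^2-m^2$, so that it is an on-shell absorption amplitude. In particular, $X^{al}_{00}=\hat g\,\sigma^l\tau^a$.

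The operator $\cal B$ excites only states of isospin $\frac12$. For these, the Wigner–Eckart theorem gives $X^{al}_{n0}=\tau^aY^l_{n0}$, with $Y$ independent of isospin. Summing over such excited states, we define

$$\rho(\omega)=\sum_n{\cal B}^l_{0n}{\cal B}^l_{n0}\,\delta(\omega-E_n), \tag{2.2a}$$

$$w(\omega)={1\over3}\sum_nY^l_{0n}Y^l_{n0}\,\delta(\omega-E_n), \tag{2.2b}$$

$$\nu(\omega)={1\over3}\sum_nY^l_{0n}{\cal B}^l_{n0}\,\delta(\omega-E_n). \tag{2.2c}$$

Each is a multiple of the unit matrix by rotational invariance, and $\nu$ is real by time reversal. The Schwarz inequality gives

$$\nu^2\le\tfrac13\,w\,\rho. \tag{2.3}$$

The function $w$ is an observable. Let $\sigma_P$ be the total unpolarized $P$-wave cross section for isospin $\frac12$. The golden rule and the partial-wave limit $\sigma_P\le12\pi/k^2$ give

$$w={4f_\pi^2\over3\pi k}\,\sigma_P\le{16f_\pi^2\over k^3},\qquad k=\sqrt{\omega^2-m^2}. \tag{2.4}$$

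Now consider the function

$$F^{a,li}(\omega)=2f_\pi\int d^4x\,e^{i\omega t}\,x^l\,u(kr)\,(\Box+m^2)\Big\{-i\theta(t)\,[\pi^a(x),{\cal B}^i(0)]_{00}\Big\}, \tag{2.5}$$

with $k^2=\omega^2-m^2$. For $\omega>m$, the reduction formula shows that $k^lF^{a,li}/2f_\pi$ is, up to a phase, the $P$-wave amplitude for ${\cal B}^i$ to produce one pion from the ground state.

Its analytic properties follow as in Symanzik's derivation of the forward pion–nucleon dispersion relation [14]. The integrand vanishes unless $t\ge r$. The function $u$ is even and entire, with $|u(z)|\le e^{|{\rm Im}\,z|}$, and $|{\rm Im}\,k|\le|{\rm Im}\,\omega|+m$. At fixed $r$ the remaining integral is therefore analytic and polynomially bounded in the upper half plane. The advanced commutator defines a similar function in the lower half plane.

The difference of the two functions on the real axis is the Fourier transform of $-i[\eta^a,{\cal B}^i]_{00}$. The ground multiplet contributes only at $\omega=0$, and the excited states only for $|\omega|\ge m$. We may thus write a dispersion relation at fixed $r$, with any subtractions made at physical energies, and then integrate over $r$. This last integration involves only physical amplitudes and the coupling $X_{00}$.

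It follows that $F$ is analytic in the plane cut along $|\omega|\ge m$, apart from a simple pole at the origin. Its discontinuity is

$${\rm disc}\,F^{a,li}=-2\pi i\sum_n\left[X^{al}_{0n}{\cal B}^i_{n0}\,\delta(\omega-E_n)-{\cal B}^i_{0n}X^{al}_{n0}\,\delta(\omega+E_n)\right]. \tag{2.6}$$

Rotational and isospin invariance allow two structures:

$$F^{a,li}=\tau^a\left(F_0\,\delta^{li}+iF_1\,\epsilon^{lip}\sigma^p\right). \tag{2.7}$$

Hermiticity gives $F(\omega)^\dagger=F(-\omega^*)$, and time reversal gives $F_{0,1}(\omega)^*=F_{0,1}(\omega^*)$. Hence $F_0$ is even and $F_1$ is odd. The pole belongs to $F_1$, and

$${\rm Im}\,F_0(\omega+i0)=-\pi\nu(\omega),\qquad\omega>m. \tag{2.8}$$

To find $F_0(0)$, insert a complete set of states in the braces of Eq. (2.5). Near $\omega=0$ their time integral is

$${[\pi^a_{00}({\bf x}),{\cal B}^i_{00}]\over\omega}-\sum_{E_n>0}{\pi^a_{0n}({\bf x}){\cal B}^i_{n0}+{\cal B}^i_{0n}\pi^a_{n0}({\bf x})\over E_n}+O(\omega). \tag{2.9}$$

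The second term, multiplied by $\kappa_Q\sigma_Q^i$, is the first-order change in the pion field of the meson. The remaining operations in Eq. (2.5) depend on $\omega$ only through $\omega^2$, so they do not mix the two terms. At $\omega=0$ they convert a pion field into its coupling, as in Eq. (2.1). The hyperfine splitting shifts the on-shell value of $k^2$ only at second order. Comparison with Eq. (1.2) gives

$$F_0(0)=b,\qquad F_1(\omega)={2\hat g\lambda\over\omega}+O(\omega). \tag{2.10}$$

We turn to high energies. Every term in Eq. (2.2a) is nonnegative, so we may keep only the states consisting of a ground-state meson and one $P$-wave pion. The phase space is $k/4\pi^2$, and the angular average of $k^lk^p$ is $k^2\delta^{lp}/3$. Therefore

$$\rho(\omega)\ge{k^3\over48\pi^2f_\pi^2}\sum_{a,l,i}F^{a,li\,\dagger}F^{a,li}. \tag{2.11}$$

With Eq. (2.7), this becomes

$$|F_0|^2+2|F_1|^2\le{16\pi^2f_\pi^2\over3}\,{\rho(\omega)\over k^3}. \tag{2.12}$$

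The growth of $\rho$ is controlled by the Euclidean correlator $\Pi(s)=\int d\omega\,\rho(\omega)e^{-\omega s}$ at short times $s$. One-gluon emission gives $\rho=(8\alpha_s/3\pi)\,\omega^3$. The operator $\cal B$, normalized at a scale $\mu_0$, renormalizes multiplicatively with leading-logarithmic exponent $3/\beta_0$ [3], where $\beta_0=11-\frac23n_f$. Thus

$$\Pi(s)\simeq{16\,\hat\alpha(1/s)\over\pi s^4},\qquad\hat\alpha(\omega)=\alpha_s(\omega)\left[{\alpha_s(\mu_0)\over\alpha_s(\omega)}\right]^{6/\beta_0}. \tag{2.13}$$

For three light flavors $\hat\alpha\propto\alpha_s(\omega)^{1/3}$, which tends to zero. Positivity implies $\int_m^\Omega\rho\,d\omega\le3\,\Pi(1/\Omega)=O(\hat\alpha(\Omega)\,\Omega^4)$. An integration by parts then gives

$$\zeta(\mu)\equiv\mu\int_\mu^\infty{d\omega\over\omega^2}\,{\rho(\omega)\over k^3}=O(\hat\alpha(\mu))\longrightarrow0\qquad(\mu\to\infty). \tag{2.14}$$

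To use this information, choose $\mu>m$ and introduce

$$\phi(\omega)={2\mu\over\mu+\sqrt{\mu^2-\omega^2}}. \tag{2.15}$$

This function is even, is analytic in the plane cut along $|\omega|\ge\mu$, and has $\phi(0)=1$. Between the cuts it is real, with $1\le\phi\le2$. On the cuts, $|\phi|=2\mu/|\omega|$.

We apply Cauchy's theorem to $\phi F_0/\omega$. By Eqs. (2.12) and (2.14), $F_0/\omega$ is square integrable at infinity along the real axis, and so is $\phi$. A polynomially bounded analytic function with this property is of Hardy class near infinity. The arcs at infinity therefore do not contribute, and

$$b=-2\int_m^\mu{d\omega\over\omega}\,\phi\,\nu+R(\mu),\qquad R(\mu)={2\over\pi}\int_\mu^\infty{d\omega\over\omega}\,{\rm Im}(\phi F_0). \tag{2.16}$$

Since $\mu\,d\omega/\omega^2$ has unit weight on $(\mu,\infty)$, the Schwarz inequality and Eq. (2.12) give

$$|R(\mu)|\le{4\over\pi}\left(\mu\int_\mu^\infty{d\omega\over\omega^2}|F_0|^2\right)^{1/2}\le16f_\pi\sqrt{\zeta(\mu)\over3}. \tag{2.17}$$

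The remainder vanishes as $\mu\to\infty$, and we arrive at the sum rule

$$b=-2\lim_{\mu\to\infty}\int_m^\mu{d\omega\over\omega}\,\phi(\omega)\,\nu(\omega). \tag{2.18}$$

If the integral converges absolutely, $\phi$ may be replaced by 1. Only negative-parity states with light spin $\frac12$ or $\frac32$ contribute, such as the radial and $D$-wave excitations and the $P$-wave continuum.

At finite $\mu$ we obtain a bound. Define

$$W=\int_m^\mu d\omega\,\phi^2w,\qquad\chi=\int_m^\mu{d\omega\over\omega^2}\,\rho. \tag{2.19}$$

Eqs. (2.3), (2.16) and (2.17) imply, for every $\mu>m$,

$$|b|\le{2\over\sqrt3}\sqrt{W\chi}+16f_\pi\sqrt{\zeta\over3}. \tag{2.20}$$

There is also a bound that needs no scattering information, in the manner of Ref. [13]. Put $\omega=m/\sin\theta$ and let $\langle\cdots\rangle$ be the average over $0<\theta<\pi/2$. This is the harmonic measure of the cuts seen from the origin, so $\ln b^2\le\langle\ln|F_0|^2\rangle$. We also have

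$$\int_m^\infty d\omega\,h={\pi\over2m}\langle\omega k\,h\rangle,\quad\langle\ln k\rangle=\ln m,\quad\langle\ln(\omega^2+\Lambda^2)\rangle=2\ln\big(m+\sqrt{m^2+\Lambda^2}\big),$$

for any function $h$ and any $\Lambda\ge0$. Integrate Eq. (2.12) with the weight $k^3\omega^{-2}(1+\omega^2/\Lambda^2)^{-2}$, and use the inequality of the arithmetic and geometric means. For every $\Lambda>0$ the result is

$$b^2\le{64\pi f_\pi^2\over3m^2}\left({m+\sqrt{m^2+\Lambda^2}\over\Lambda}\right)^4\int_m^\infty{d\omega\,\rho(\omega)\over\omega^2(1+\omega^2/\Lambda^2)^2}. \tag{2.21}$$

Thus the two-point function of $\cal B$ by itself limits the symmetry breaking.

We next relate $\chi$ to semileptonic decays. At zero recoil, the currents $\bar c\gamma^0b$ and $\bar c\gamma^k\gamma_5b$ reduce to $\Gamma=1$ and $\Gamma=\sigma_Q^k$, with no correction of first order in $1/m_Q$ [15]. We work to leading order in $1/m_c$ and $\alpha_s(m_c)$. The amplitude for a $B$ meson in the state $|\psi\rangle$ to reach an excited charmed state is then $\langle n|V_c\Gamma-\Gamma V_b|\psi\rangle/E_n$.

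Let ${\cal R}=\sum_{0<E_n<\mu}|n\rangle\langle n|/E_n$. The inelastic terms in the vector and axial zero-recoil sum rules are

$$I_V=\big\|{\cal R}(V_c-V_b)\psi\big\|^2,\qquad I_A={1\over3}\sum_k\big\|{\cal R}(V_c\sigma_Q^k-\sigma_Q^kV_b)\psi\big\|^2. \tag{2.22}$$

Each $\Gamma$ is unitary and commutes with $\cal R$. We may therefore replace $V_c\Gamma-\Gamma V_b$ inside the norm by

$$\Gamma V_c\Gamma-V_b=\left({K\over2m_c}-V_b\right)+\kappa_c\,\Gamma\sigma_Q^i\Gamma\,{\cal B}^i.$$

On averaging over the four $\Gamma$'s, $\Gamma\sigma_Q^i\Gamma$ gives zero and $\Gamma\sigma_Q^i\sigma_Q^j\Gamma$ gives $\delta^{ij}$. Hence

$$\bar I\equiv{I_V+3I_A\over4}=\Big\|{\cal R}\Big({K\over2m_c}-V_b\Big)\psi\Big\|^2+\kappa_c^2\,\chi\ \ge\ \kappa_c^2\,\chi. \tag{2.23}$$

Combining this with Eqs. (1.3) and (2.20), we find to the same order

$$\left|g_{D^*D^*\pi}-g_{D^*D\pi}\right|\le{4\over\sqrt3}\sqrt{W\bar I}+32\,\kappa_cf_\pi\sqrt{\zeta\over3}. \tag{2.24}$$

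For $B$ mesons the right-hand side is multiplied by $\kappa_b/\kappa_c$.

Lowest-order chiral perturbation theory provides a check. Let $A=\hat g\,\sigma^p\tau^c/2f_\pi$. A ground-state operator $O$ produces a pion with amplitude $k^p[A,O]/\omega$, up to a phase. Taking $O=X_{00}$ and ${\cal B}_{00}$, and projecting on isospin $\frac12$, we get

$$\{\rho,\ w,\ \nu\}=\{9\hat g^2\lambda^2,\ \hat g^4,\ \hat g^3\lambda\}\,{k^3\over6\pi^2f_\pi^2\,\omega^2}. \tag{2.25}$$

Independently, one can expand the one-loop vertex and wave function corrections to first order in the hyperfine splitting. The coefficient of $\kappa_Q\sigma_Q^i$ has the integrand

$$-{k^3\over12\pi^2\omega^3}\Big([A,{\cal B}^i]X^{al}A+AX^{al}[{\cal B}^i,A]-\{A[{\cal B}^i,A],X^{al}\}\Big)=-{\hat g^3\lambda\,k^3\over3\pi^2f_\pi^2\,\omega^3}\,\tau^a\delta^{li}. \tag{2.26}$$

Here all operators are ground-state matrices and the indices of $A$ are summed. This agrees with the integrand $-2\nu/\omega$ of Eq. (2.18).

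Our results for the mesons are the sum rule (2.18) and the bounds (2.20), (2.21) and (2.24).

## 3. $1/m_Q$ Sum Rules for Heavy Baryons

For the baryons we assume flavor $SU(3)$ symmetry, with a common Goldstone boson mass $m$. The light constituents form an antitriplet with spin 0 and a sextet with spin 1. Following Ref. [4], we neglect the mass difference between them. This approximation is not needed for the antitriplet coupling $g_6$, because the sextet itself is not an intermediate state in that amplitude.

Regard the flavor states as two-index tensors. The matrix $\lambda^a\otimes1$ has diagonal blocks $T^a$, which are the $SU(3)$ generators, and a block $U^a$ that maps $\bar3$ to $6$. Since $\lambda^a\lambda^a=16/3$,

$$T^aT^a=\tfrac43\ \ (\bar3),\qquad T^aT^a=\tfrac{10}3\ \ (6),\qquad U^{a\dagger}U^a=4,\qquad U^aU^{a\dagger}=2. \tag{3.1}$$

Let $J^l$ be the spin-1 matrices, acting on Cartesian states $|l\rangle$, and put

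$$S^{li}=\tfrac12\{J^l,J^i\}-\tfrac23\delta^{li},\qquad S^{li}S^{li}=\tfrac53. \tag{3.2}$$

The derivation of Eqs. (2.6), (2.9) and (2.11) did not use the spin or flavor of the ground states. The three blocks of the amplitude (2.5) are now

$$F^{a,li}_{\bar3\bar3}=T^aF_{\bar3}\,\delta^{li}, \tag{3.3a}$$

$$F^{a,li}_{66}=T^a\left(F_0\,\delta^{li}+iF_1\,\epsilon^{lip}J^p+F_2\,S^{li}\right), \tag{3.3b}$$

$$F^{a,li}_{6\bar3}=U^aF_t\,J^i|l\rangle. \tag{3.3c}$$

As before, Hermiticity and time reversal make $F_{\bar3}$, $F_0$ and $F_2$ even, and $F_1$ odd. The function $F_t$ has no definite parity and has a pole at the origin. Denote the constant terms at $\omega=0$ by $b_{\bar3}$, $b_0$, $b_2$ and $b_t$. By Eq. (2.9), the couplings are

$$G^{al}_{\bar3\bar3}=\kappa_Qb_{\bar3}\,T^a\sigma_Q^l, \tag{3.4a}$$

$$G^{al}_{66}=T^a\left[\gamma J^l+\kappa_Q\left(b_0\,\sigma_Q^l+b_2\,S^{li}\sigma_Q^i\right)\right], \tag{3.4b}$$

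$$G^{al}_{6\bar3}=U^a\left(\gamma_t+\kappa_Qb_t\,\sigma_Q\cdot J\right)|l\rangle, \tag{3.4c}$$

where $\gamma$ and $\gamma_t$ are the two couplings allowed by spin symmetry.

To compare with the constants $g_1,\ldots,g_6$ of Ref. [4], note that $\sigma_Q\cdot J=-2$ and $1$ for total spin $\frac12$ and $\frac32$. The matrix elements of $\sigma_Q^l$ are $-\frac12$, $-2$ and $1$ times those of $J^l$ for the transitions $\frac12\to\frac12$, $\frac12\leftrightarrow\frac32$ and $\frac32\to\frac32$. Up to the phase conventions of the fields, we obtain

$$2g_6=\kappa_Qb_{\bar3},\qquad\sqrt6\,g_2=\gamma_t-2\kappa_Qb_t,\qquad-\sqrt2\,g_4=\gamma_t+\kappa_Qb_t, \tag{3.5a}$$

$$\tfrac32g_1=\gamma-\kappa_Q\left(\tfrac12b_0+\tfrac53b_2\right), \tag{3.5b}$$

$$\sqrt3\,g_3=\gamma-\kappa_Q\left(2b_0-\tfrac56b_2\right), \tag{3.5c}$$

$$-g_5=\gamma+\kappa_Q\left(b_0+\tfrac13b_2\right). \tag{3.5d}$$

There are four spin-breaking constants, whereas Ref. [4] counts five. The redundancy is visible in Eq. (3.55) of that paper. In each of its three lines, the coefficient of $s_3'$ is that of $s_1$ minus that of $s_2'$. Only $s_1+s_3'$ and $s_2'-s_3'$ occur.

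We now evaluate the discontinuities. The operator $\cal B$ preserves flavor, and each flavor coupling needed here is unique. We can therefore factor $T^a$, $U^a$ or $U^{a\dagger}$ out of $X^{al}_{n0}$, leaving an amplitude $Y^l_{n0}$.

From the antitriplet, $\cal B$ reaches only states of light spin 1. Eq. (2.2) defines $\rho_{\bar3}$, $w_{\bar3}$ and $\nu_{\bar3}$. From the sextet it reaches light spins $j=0,1,2$, and Eq. (2.2), restricted to each spin, defines $\rho_j$, $w_j$ and $\nu_j$. All of these obey Eq. (2.3).

The contribution of spin $j$ to $\sum_nY^l_{0n}{\cal B}^i_{n0}\,\delta(\omega-E_n)$ is $9\nu_j{\cal P}_j^{li}/(2j+1)$. Here ${\cal P}_j$ projects a product of two vectors on its trace, antisymmetric or symmetric traceless part. The parts symmetric in $l$ and $i$ are

$${9\over2j+1}\,{\cal P}_j^{(li)}=\delta^{li}+s_jS^{li},\qquad(s_0,s_1,s_2)=\left(-3,\ \tfrac32,\ -\tfrac3{10}\right). \tag{3.6}$$

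Thus ${\rm Im}\,F_0=-\pi\sum_j\nu_j$ and ${\rm Im}\,F_2=-\pi\sum_js_j\nu_j$ on the right-hand cut.

For the transition amplitude, write

$${\rm Im}\,F_t(\omega+i0)=-\pi\nu_t(\omega),\qquad{\rm Im}\,F_t(-\omega+i0)=\pi\nu_t'(\omega),\qquad\omega>m.$$

The intermediate states have light spin 1. They are antitriplets on the right-hand cut and sextets on the left-hand cut. Let $w_t$ and $w_t'$ be defined by Eq. (2.2b) for absorption into these states, on the sextet and on the antitriplet respectively.

Consider one intermediate multiplet $|i\rangle_n$ on the right-hand cut. We have ${\cal B}^i|0\rangle=v|i\rangle_n$ and $Y^{l\dagger}|i\rangle_n=yJ^i|l\rangle$. Its contributions to $\rho_{\bar3}$, $w_t$ and $\nu_t$ are $3v^2$, $\frac23y^2$ and $yv$. On the left-hand cut, $Y^l|0\rangle=y|l\rangle_n$ and ${\cal B}^i=vJ^i$. The contributions to $\rho_1$, $w_t'$ and $\nu_t'$ are $2v^2$, $y^2$ and $yv$. Summing over multiplets and applying the Schwarz inequality, we find

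$$\nu_t^2\le\tfrac12w_t\,\rho_{\bar3},\qquad\nu_t'^2\le\tfrac12w_t'\,\rho_1. \tag{3.7}$$

With $\rho_6=\rho_0+\rho_1+\rho_2$, the unitarity relation (2.11) and Eqs. (3.1)–(3.3) give

$$\rho_{\bar3}\ge{k^3\over12\pi^2f_\pi^2}\left(|F_{\bar3}|^2+6|F_t(\omega)|^2\right), \tag{3.8a}$$

$$\rho_6\ge{k^3\over12\pi^2f_\pi^2}\left(\tfrac52|F_0|^2+\tfrac{25}{18}|F_2|^2+|F_t(-\omega)|^2\right). \tag{3.8b}$$

The leading short-distance term (2.13) is the same for every hadron. The moments $\zeta_{\bar3}$ and $\zeta_6$, defined as in Eq. (2.14), therefore tend to zero.

We may now repeat the contour integration of Section 2. The pole of $F_t$ does not affect the result, because $\phi'(0)=0$. For each spectral function put $c_\alpha=\int_m^\mu\phi\,\nu_\alpha\,d\omega/\omega$. Then

$$b_{\bar3}=-2c_{\bar3}+R_{\bar3}, \tag{3.9a}$$

$$b_0=-2(c_0+c_1+c_2)+R_0, \tag{3.9b}$$

$$b_2=6c_0-3c_1+\tfrac35c_2+R_2, \tag{3.9c}$$

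$$b_t=-c_t-c_t'+R_t. \tag{3.9d}$$

The estimate leading to Eq. (2.17), with Eq. (3.8) in place of Eq. (2.12), gives

$$R_{\bar3}^2\le192f_\pi^2\zeta_{\bar3},\qquad R_0^2+\tfrac59R_2^2\le\tfrac{384}5f_\pi^2\zeta_6,\qquad|R_t|\le2f_\pi\left(\sqrt{2\zeta_{\bar3}}+\sqrt{12\zeta_6}\right). \tag{3.10}$$

All the remainders vanish as $\mu\to\infty$, so none of the four sum rules has a subtraction. At finite $\mu$, with $W$ and $\chi$ defined in each channel by Eq. (2.19),

$$c_{\bar3}^2\le\tfrac13W_{\bar3}\chi_{\bar3},\qquad c_j^2\le\tfrac13W_j\chi_j,\qquad c_t^2\le\tfrac12W_t\chi_{\bar3},\qquad c_t'^2\le\tfrac12W_t'\chi_1. \tag{3.11}$$

The proof of Eq. (2.23) holds for any initial state, and in particular for $\Lambda_b$. The coupling $g_6$, which vanishes in the symmetry limit, therefore satisfies for charmed baryons

$$|g_6|\le\sqrt{\tfrac13W_{\bar3}\,\bar I_{\Lambda_b}}+4\sqrt3\,\kappa_cf_\pi\sqrt{\zeta_{\bar3}}, \tag{3.12}$$

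to leading order in $1/m_c$ and $\alpha_s(m_c)$.

Together, Eqs. (3.5) and (3.9)–(3.12) express and bound every spin-breaking correction to $g_1,\ldots,g_6$.

## 4. Discussion

We have shown that the spin-breaking constants in the strong couplings of Ref. [4] are fixed by on-shell amplitudes of the static theory. One factor in each sum rule describes the strong decay of an excited hadron. For the mesons and the antitriplet baryons, the other enters the production of that hadron in semileptonic decay at zero recoil. The same chromomagnetic matrix elements thus control the $1/m_Q$ corrections to the pion couplings and part of the $1/m_c^2$ corrections in the extraction of $V_{cb}$.

As an illustration, we evaluate Eq. (2.20). This requires phenomenological input, and the resulting numbers are estimates. We take $\mu=0.75$ GeV, $m_c=1.2$ GeV and $m_b=4.6$ GeV, as in Ref. [8]. We normalize $\cal B$ at $m_c$, with $\alpha_s(m_c)=0.4$ and $\alpha_s(m_b)=0.22$. Then $C_c\simeq1$ and $C_b\simeq0.81$.

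Below $\omega=0.45$ GeV, Eq. (2.25) contributes about $0.02$ or less to $W$ for $\hat g\le0.6$. Above this energy we use only the unitarity limit (2.4). There $(\omega/k)^3\le1.16$ and $\int\phi^2d\omega/\omega^3=2.46\ {\rm GeV}^{-2}$, so that $W\lesssim0.41$ in total. The perturbative spectral function gives $\zeta\simeq0.35$. With Eq. (2.23),

$$|b|\lesssim\left(1.8\sqrt{\bar I}+0.5\right){\rm GeV}. \tag{4.1}$$

Through order $1/m_Q^3$, the axial sum rule reads $h_{A_1}(1)^2+I_A\simeq0.84$ [8]. The lattice value $h_{A_1}(1)=0.895(26)$ [16] gives $I_A\simeq0.04$, while the estimate $0.86$ of Ref. [8] gives $I_A\simeq0.10$. If we adopt the larger value and assume that $I_V$ does not exceed it, then

$$|b|\lesssim1.1\ {\rm GeV},\qquad\left|g_{B^*B^*\pi}-g_{B^*B\pi}\right|\lesssim0.19. \tag{4.2}$$

For comparison, the QCD sum rule estimate of Ref. [6] corresponds to $b\simeq0.3$ GeV if $\hat g=0.5$. Our limit lies a few times higher. It confines $b$ to the hadronic scale without a model of the meson, but it is not a precise determination, and for charm it is too weak to be useful. About half of it comes from the remainder (2.17), which allows a single pion to carry all the chromomagnetic strength above $\mu$. Any information on the true one-pion fraction would lower the bound, as would a measurement of $\sigma_P$.

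Two parts of the analysis of Ref. [4] are not covered here. We have not treated the kinetic operator, which changes the couplings between charm and bottom without breaking a spin relation. Nor have we established sum rules for the radiative couplings. The analyticity argument applies to a photon as well as to a pion. However, one-photon states enter $\rho$ only at second order in the electric charge, so the purely hadronic $\rho$ does not bound their amplitudes. The absence of a subtraction would be an additional assumption in that case.

## References

1. N. Isgur and M. B. Wise, *Phys. Lett.* **B232**, 113 (1989).
2. M. B. Wise, *Phys. Rev.* **D45**, R2188 (1992); G. Burdman and J. F. Donoghue, *Phys. Lett.* **B280**, 287 (1992); T.-M. Yan *et al.*, *Phys. Rev.* **D46**, 1148 (1992).
3. E. Eichten and B. Hill, *Phys. Lett.* **B243**, 427 (1990); A. F. Falk, B. Grinstein and M. Luke, *Nucl. Phys.* **B357**, 185 (1991).
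4. H.-Y. Cheng, C.-Y. Cheung, G.-L. Lin, Y. C. Lin, T.-M. Yan and H.-L. Yu, *Phys. Rev.* **D49**, 2490 (1994).
5. C. G. Boyd and B. Grinstein, *Nucl. Phys.* **B442**, 205 (1995); I. W. Stewart, *Nucl. Phys.* **B529**, 62 (1998).
6. N. Di Bartolomeo, R. Gatto, F. Feruglio and G. Nardulli, hep-ph/9411210.
7. C. Wang, arXiv:2608.12182.
8. P. Gambino, T. Mannel and N. Uraltsev, arXiv:1206.2296.
9. C.-K. Chow and D. Pirjol, hep-ph/9512242; D. Pirjol and T.-M. Yan, hep-ph/9701291.
10. F. E. Low, *Phys. Rev.* **97**, 1392 (1955); G. F. Chew and F. E. Low, *Phys. Rev.* **101**, 1570 (1956).
11. R. F. Dashen and S. C. Frautschi, *Phys. Rev.* **135**, B1190 (1964); S. Fubini and G. Furlan, *Physics* **1**, 229 (1965).
12. H. Lehmann, K. Symanzik and W. Zimmermann, *Nuovo Cim.* **2**, 425 (1955); S. D. Drell and F. Zachariasen, *Phys. Rev.* **119**, 463 (1960).
13. S. Okubo, *Phys. Rev.* **D3**, 2807 (1971); C. G. Boyd, B. Grinstein and R. F. Lebed, *Phys. Rev. Lett.* **74**, 4603 (1995).
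14. K. Symanzik, *Phys. Rev.* **105**, 743 (1957).
15. I. Bigi, M. Shifman, N. Uraltsev and A. Vainshtein, *Phys. Rev.* **D52**, 196 (1995).
16. J. Harrison, C. T. H. Davies and M. Wingate, arXiv:1711.11013.
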